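\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\F{\mathbb{F}_2}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\RP{\mathbb{R}P}
\def\A{\mathcal{A}}
\def\Sq{\mathrm{Sq}}
\def\St{\mathrm{St}}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thM}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defY}{Definition of $Y_r$}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Singularities of maps representing homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Thom, every mod $2$ homology class of a closed $n$-manifold is represented by a smooth map of a closed manifold. We determine how singular this map has to be. Transversality provides a map of corank at most $\sqrt n$, while Grant and Sz\H{u}cs showed that immersions, and maps with finitely many types of multisingularities, do not suffice.

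We prove that the optimal bound on the corank has order $\log n$. Every class is represented by a map of corank at most $\log_2 n$, and some classes require corank $\frac14\log_2 n-O(1)$. The required corank is also unbounded in each fixed codimension $k\ge 2$, so that no finite list of local singularities suffices. The upper bound comes from the bordism principle for singular maps. The lower bounds come from relations among Steenrod operations that hold for every map of bounded corank.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The {\it corank} of a smooth map $f\colon V\to W$ at a point is the dimension of the kernel of $df$ at that point, and the {\it corank of $f$} is the largest of these numbers. We consider maps of {\it codimension} $k=\dim W-\dim V\ge 0$. Thus the maps of corank $0$ are the immersions, and fold maps and Morin maps have corank at most $1$.

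Throughout the paper manifolds are smooth and closed, and (co)homology has coefficients in $\F$. We say that $f$ {\it represents} a class $x\in H^k(W)$ if $f_*[V]$ is Poincar\'e dual to $x$. Equivalently, $f_!(1)=x$, where $f_!$ is the Gysin homomorphism. Solving the mod $2$ Steenrod problem, Thom~\cite{Th} proved that every class is represented by some map. His theorem gives no information on the singularities of that map.

\begin{example}
A class of codimension $1$ is represented by an embedded hypersurface. In general, a generic map of codimension $k$ has points of corank $r$ only if $r(k+r)\le \dim V$. Hence every class in an $n$-manifold is represented by a map of corank at most $\sqrt n$.
\end{example}

Grant and Sz\H{u}cs~\cite{GS1} showed that for every $k\ge 2$ some class of codimension $k$ is not represented by an immersion. They also showed that no finite set of {\it multisingularities} suffices to represent all classes of codimension $k$ (see also~\cite{GS2}). A finite set of multisingularities, however, bounds the number of points in a fiber of the map. Their theorem therefore leaves open whether the unavoidable complexity is local or is only due to self-intersections. Is there a finite list of {\it local} singularities, or at least a bound on the corank, that suffices for all classes of a given codimension? If not, how fast must the corank grow?

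\begin{definition}
Let $\rho(n,k)$ be the least integer $r\ge 0$ such that every class of codimension $k$ in every $n$-manifold is represented by a map of corank at most $r$. Put $\rho(n)=\max_k\rho(n,k)$.
\end{definition}

We know of no earlier result that excludes $\rho(n)\le 1$, or that improves the order of the bound $\rho(n)\le\sqrt n$. In this paper we show that $\rho(n)$ grows logarithmically.

Our starting point is the {\it bordism principle} of Sadykov~\cite{Sa}. It says that, up to cobordism, prescribed singularities need only be arranged on the level of stabilized tangent bundles. Such a stable formal solution is multiplied by a parallelizable manifold, made genuine by an h-principle, and then cut back to its original dimension by transversality. The source manifold changes in this process, but the homology class that it represents does not. The problem of bounding the corank thus becomes a problem about Thom spectra.

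\subsection*{Structure of the paper}
Section~\ref{s:results} contains the statements. In sections~\ref{s:formal}--\ref{s:destab} we pass from Thom spectra to stable formal maps, and from these to genuine maps. Section~\ref{s:steinberg} supplies the necessary stable maps, and section~\ref{s:upper} completes the proof of the upper bound. Sections~\ref{s:char}--\ref{s:lower}, which are independent of sections~\ref{s:formal}--\ref{s:upper}, prove the lower bounds. Applications are collected in section~\ref{s:app}.

\section{Results}\label{s:results}

\begin{thM}
For every $n\ge 2$,
\[
   \Bigl\lfloor \frac{\log_2 n-1}{4}\Bigr\rfloor\ \le\ \rho(n)\ \le\ \lfloor \log_2 n\rfloor .
\]
Furthermore, $\rho(n,k)>\sqrt{\frac12\log_2 n}-k$ for all $n\ge k\ge 2$. In particular, for each fixed $k\ge 2$ the number $\rho(n,k)$ tends to infinity with $n$.
\end{thM}

The Main Theorem is a consequence of the next two statements.

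\begin{theorem}\label{t:upper}
Every $m$-dimensional homology class of a manifold is represented by a map of corank at most $\lfloor\log_2(m+1)\rfloor$.
\end{theorem}

\begin{theorem}\label{t:lower}
Let $r\ge 0$. Suppose that either
\begin{itemize}
\item[(a)] $k\ge r+2$ and $n\ge 2^{k+3r+3}$, or
\item[(b)] $k\ge 2$ and $n\ge 2^{(r+1)(k+2r+1)+2}$.
\end{itemize}
Then there are an $n$-manifold $W$ and a class $x\in H^k(W)$ such that every smooth map representing $x$ has corank greater than $r$.
\end{theorem}

Part (a) is detected by an explicit obstruction. Let $Q_i$ denote the Milnor primitive of degree $2^{i+1}-1$ in the mod $2$ Steenrod algebra $\A$.

\begin{theorem}\label{t:obst}
Suppose that $x\in H^k(W)$, with $k\ge 1$, is represented by a map of corank at most $r$. Put $j=k+2r$. Then for all $i_0,\dots,i_r\ge j$,
\[
   Q_{i_0}Q_{i_1}\cdots Q_{i_r}x\ \in\ Q_0H^*(W)+\dots+Q_{j-1}H^*(W).
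\]
\end{theorem}

\begin{remark}
The Main Theorem determines the order of $\rho(n)$, but not the leading constant. The classes that give the logarithmic lower bound have codimension about $\frac14\log_2 n$. For a fixed $k\ge 2$ we prove only that the order of $\rho(n,k)$ lies between $\sqrt{\log n}$ and $\log n$.
\end{remark}

\begin{remark}
The bound in Theorem~\ref{t:upper} is not obtained by deforming a given map. Thom polynomials obstruct the removal of singularities within a cobordism class, so it is essential that only the homology class is prescribed.
\end{remark}

\subsection*{Related constructions}
Classifying spaces for maps with prescribed multisingularities were constructed by Rim\'anyi and Sz\H{u}cs~\cite{RS}, and they are the tool used in~\cite{GS1}. For local singularities the bordism principle is due to Sadykov~\cite{Sa}; in positive codimension it was also obtained by Sz\H{u}cs~\cite{Sz} and Ando~\cite{An}. Theorem~\ref{t:destab} below is a special case of it, and the proof we give is the destabilization argument of~\cite{Sa}.

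The homotopy theory behind Theorem~\ref{t:upper} is also essentially known. Theorem~\ref{t:steinberg} rests on the work of Mitchell and Priddy~\cite{MP} on Steinberg summands. Such summands of Thom spectra were studied by Takayasu~\cite{Ta}, and Kashiwabara and Zare~\cite{KZ} proved a closely related splitting of Madsen--Tillmann spectra. We include a proof of the version that we need. The new point is its combination with the bordism principle.

The lower bounds start from the ideal of characteristic classes that vanish for maps of bounded corank, described by Pragacz~\cite{Pr} (see also Feh\'er--Rim\'anyi~\cite{FR}). Linear relations among the $Q_i$ with Dickson coefficients go back to Adams and Wilkerson~\cite{AW}. We extend them to higher Milnor operations and apply them one step at a time along a finite filtration.

\section{Stable formal maps}\label{s:formal}

We write $\varepsilon$ for the trivial line bundle, and $\nu_f=f^*TW-TV$ for the virtual normal bundle of a map $f\colon V\to W$.

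\begin{definition}
A {\it stable formal map of corank at most $r$} consists of a map of manifolds $f\colon V\to W$, an integer $b\ge0$, and a homomorphism of vector bundles
\[
   \Phi\colon TV\oplus b\varepsilon\longrightarrow f^*TW\oplus b\varepsilon
\]
whose kernel has dimension at most $r$ at every point. It {\it represents} the class $f_!(1)$.
\end{definition}

\begin{defY}
Let $E=(\Z/2)^r$, and let $\lambda_1,\dots,\lambda_r$ be the tautological line bundles over $BE=(\RP^\infty)^r$. We denote by $Y_r$ the Thom spectrum of the virtual bundle $r\varepsilon-(\lambda_1\oplus\dots\oplus\lambda_r)$, and by $u\in H^0(Y_r)$ its Thom class.
\end{defY}

\begin{lemma}\label{l:PT}
Suppose that $x\in H^k(W)$ is the pullback of $u$ under a stable map $W_+\to\Sigma^kY_r$. Then $x$ is represented by a stable formal map of corank at most $r$.
\end{lemma}

\begin{proof}
The Pontrjagin--Thom construction yields a map $f\colon V\to W$ of codimension $k$ with $f_!(1)=x$, a sum $K$ of $r$ line bundles over $V$, and, for some $b$, an isomorphism
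\[
    TV\oplus (b+k+r)\varepsilon\ \cong\ f^*TW\oplus b\varepsilon\oplus K .
\]
Restrict this isomorphism to $TV\oplus b\varepsilon$ and project along $K$. At every point the kernel of the resulting homomorphism embeds into the fiber of $K$.
\end{proof}

\section{H-principle}\label{s:h}

We use the following theorem, which holds for closed source manifolds.

\begin{theorem}[Feit~\cite{Fe}]\label{t:feit}
Let $M$ and $N$ be manifolds, and let $p<\dim N$. Suppose that a map $g\colon M\to N$ is covered by a homomorphism $TM\to g^*TN$ of rank at least $p$ at every point. Then $g$ is homotopic to a smooth map of rank at least $p$ at every point.
\end{theorem}

\section{Destabilization argument}\label{s:destab}

\begin{theorem}\label{t:destab}
Let $k\ge1$. If $x\in H^k(W)$ is represented by a stable formal map of corank at most $r$, then it is represented by a smooth map of corank at most $r$.
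\end{theorem}

\begin{proof}
Let $f\colon V\to W$, $b$ and $\Phi$ be as in the definition, and put $m=\dim V$. Let $L$ be the torus of dimension $b$. A trivialization of $TL$ turns $\Phi$ into a homomorphism of tangent bundles that covers
\[
   f\times\id_L\colon V\times L\longrightarrow W\times L
\]
and has rank at least $m+b-r<\dim (W\times L)$. By Theorem~\ref{t:feit}, the map $f\times\id_L$ is homotopic to a smooth map $h$ of corank at most $r$.

Choose a point $z\in L$ such that $h$ is transversal to $W\times\{z\}$. Put $V'=h^{-1}(W\times\{z\})$, and let $f'\colon V'\to W$ be the restriction of $h$. The kernel of $df'$ lies in the kernel of $dh$, so $f'$ has corank at most $r$. By transversality, $f'_!(1)$ is the restriction to $W\times\{z\}$ of the class $h_!(1)=(f\times \id_L)_!(1)=x\times 1$. Hence $f'$ represents $x$.
\end{proof}

\section{The Steinberg summand}\label{s:steinberg}

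Let $H$ denote the mod $2$ Eilenberg--MacLane spectrum. We regard $u$ as a map $(Y_r)_{(2)}\to H$.

\begin{theorem}\label{t:steinberg}
For every $r\ge1$ there are a spectrum $Z_r$ and a map $Z_r\to (Y_r)_{(2)}$ such that the cofiber $C_r$ of the composition $Z_r\to H$ is $(2^{r+1}-2)$-connected.
\end{theorem}

\begin{proof}
Put $G=GL_r(\F)$ and $S=H^*(BE)=\F[y_1,\dots,y_r]$, where $y_i=w_1(\lambda_i)$. Let $\gamma$ be the reduced regular real representation of $E$. It is the sum of all nontrivial characters, so its Euler class $\omega$ is the product of all nonzero linear forms and has degree $2^r-1$. Let $X$ be the Thom spectrum of $r\varepsilon-\gamma$ over $BE$. Since $\gamma$ extends to a representation of $E\rtimes G$, the group $G$ acts on $X$.

The inclusion $\lambda_1\oplus\dots\oplus\lambda_r\subset\gamma$ gives a map $X\to Y_r$. In cohomology, with all degrees raised by $r$, this map is the inclusion of $\A$-modules
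\[
    (y_1\cdots y_r)^{-1}S\ \subset\ \omega^{-1}S ,
\]
and $u=(y_1\cdots y_r)^{-1}$. The actions of $G$ and $\A$ on $\omega^{-1}S$ commute.

We need three standard facts about the Steinberg module $\St$ of $G$ over $\F$.
\begin{itemize}
\item[(S1)] The module $\St$ is absolutely simple and projective. There is an idempotent $e\in\Z_{(2)}[G]$ such that for every finite-dimensional $\F[G]$-module $M$ the dimension of $eM$ is the multiplicity of $\St$ in $M$ (see~\cite{MP}).
\item[(S2)] The module $\St$ is generated by symbols $[v_1,\dots,v_r]$ of nonzero vectors in $\F^r$. The defining relations say that the symbol of linearly dependent vectors is zero, and that $\sum_i[v_0,\dots,\widehat{v_i},\dots,v_r]=0$ (see~\cite{LS}).
\item[(S3)] The generating series for the multiplicities of $\St$ in the homogeneous components of $S$ is $q^{2^r-1-r}\prod_{i=1}^r(1-q^{2^i-1})^{-1}$ (see~\cite{MP}, \cite{KM}).
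\end{itemize}

\begin{lemma}\label{l:St}
The $G$-module generated by $u$ is isomorphic to $\St$.
\end{lemma}

\begin{proof}
Send a symbol $[v_1,\dots,v_r]$ of linear forms to $(v_1\cdots v_r)^{-1}$ if the forms are independent, and to zero otherwise. Suppose that $v_0,\dots,v_r$ span the space of linear forms. Then they satisfy a unique nontrivial relation $\sum_{i\in J}v_i=0$, and omitting $v_i$ leaves a basis exactly when $i\in J$. So the sum in (S2) is sent to $\sum_{i\in J}v_i/(v_0\cdots v_r)=0$. If the forms do not span, every term is sent to zero. Thus $\F[G]u$ is a nonzero quotient of the simple module $\St$.
\end{proof}

\begin{lemma}\label{l:indep}
The elements $\Sq^Iu$, where $I$ ranges over the admissible sequences of length at most $r$, are linearly independent.
\end{lemma}

\begin{proof}
Write $I=(i_1,\dots,i_r)$ with $i_p\ge 2i_{p+1}$ and $i_r\ge0$. We show that the lexicographically largest monomial of $\Sq^Iu$ is $y_1^{i_1-1}\cdots y_r^{i_r-1}$.

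Put $u=y_1^{-1}u'$. By the Cartan formula, $\Sq^Iu=\sum_J\Sq^J(y_1^{-1})\,\Sq^{I-J}u'$. We have $\Sq^jy_1^{-1}=y_1^{j-1}$, and a Steenrod square at most doubles a nonnegative exponent. Hence, if the last nonzero entry of $J$ is $j_p$ with $p\ge2$, then the exponent of $y_1$ in the corresponding term is at most $2^{p-1}(j_p-1)\le i_1-2$. Otherwise the exponent is $j_1-1\le i_1-1$. So the largest power of $y_1$ is $y_1^{i_1-1}$, and its coefficient is $\Sq^{i_2}\cdots\Sq^{i_r}u'$. The claim follows by induction on $r$.
\end{proof}

By (S1) and Lemma~\ref{l:St}, the idempotent $e$ does not annihilate all translates of $u$. After conjugating $e$ by an element of $G$, we may assume that $eu\ne0$. Let $Z_r$ be the summand of $X_{(2)}$ with cohomology $eH^*(X)$. The composition $Z_r\to (Y_r)_{(2)}\to H$ induces the homomorphism
\begin{equation}\label{eq:A}
    \A\longrightarrow H^*(Z_r),\qquad \theta\mapsto \theta(eu).
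\end{equation}
If $\theta u\neq0$, then $\theta$ is injective on the simple module $\F[G]u$, and so $\theta(eu)\ne0$. By Lemma~\ref{l:indep}, the map (\ref{eq:A}) is therefore injective on the span of the admissible monomials of length at most $r$.

This span has Poincar\'e series $\prod_{i=1}^r(1-q^{2^i-1})^{-1}$. By (S3) and the invariance of $\omega$, the same series is the Poincar\'e series of $H^*(Z_r)$. Hence (\ref{eq:A}) is surjective. An admissible monomial of length greater than $r$ has degree at least $2^{r+1}-1$, so (\ref{eq:A}) is injective in lower degrees.

It follows that $H^i(C_r)=0$ for $i\le 2^{r+1}-2$. The spectrum $C_r$ is $2$-local, bounded below, and of finite type over $\Z_{(2)}$. The Hurewicz theorem completes the proof of Theorem~\ref{t:steinberg}.
\end{proof}

\section{Proof of the upper bound}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $x\in H^k(W)$, where $\dim W=m+k$. If $k=0$ or $m=0$, then $x$ is represented by an embedding, so we assume that $k,m\ge1$. Put $r=\lfloor\log_2(m+1)\rfloor$. Then $m\le 2^{r+1}-2$.

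By Theorem~\ref{t:steinberg}, every stable map $W_+\to\Sigma^kC_r$ is null-homotopic. Hence $x\colon W_+\to\Sigma^kH$ lifts to $\Sigma^kZ_r$, and therefore to $\Sigma^k(Y_r)_{(2)}$. Since $W$ is a finite complex, an odd multiple of this lift comes from a stable map $W_+\to\Sigma^kY_r$. That map still pulls $u$ back to $x$. It remains to apply Lemma~\ref{l:PT} and Theorem~\ref{t:destab}.
\end{proof}

\section{Characteristic classes of maps of bounded corank}\label{s:char}

Let $\Lambda=H^*(BO)=\F[w_1,w_2,\dots]$. Let $\Lambda U$ be the free $\Lambda$-module on a generator $U$ of degree $k\ge 1$, with the action of $\A$ given by the Cartan formula and $\Sq^iU=w_iU$. A map $f\colon V\to W$ of codimension $k$ defines a homomorphism
\[
    \varphi_f\colon \Lambda U\longrightarrow H^*(W),\qquad cU\mapsto f_!\bigl(c(\nu_f)\bigr).
\]
It is $\A$-linear, because $f_!$ is the Thom isomorphism of $\nu_f$ followed by the homomorphism induced by the Pontrjagin--Thom collapse. It takes $U$ to the class represented by $f$.

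The Schur classes $S_\mu=\det(w_{\mu_i-i+j})$, indexed by partitions $\mu$, form a basis of $\Lambda$. Fix $r\ge0$ and put $a=k+r$. For $s\ge0$, let $I_s$ be the span of the $S_\mu$ with $\mu_{s+1}>a$, and put $I_{-1}=\Lambda$. Then
\[
   \Lambda=I_{-1}\supset I_0\supset\dots\supset I_r .
\]
The following lemma is well known (cf.~\cite{Pr}, \cite{FR}).

\begin{lemma}\label{l:vanish}
If $f$ has corank at most $r$, then $\varphi_f$ vanishes on $I_rU$.
\end{lemma}

\begin{proof}
Write $w_i=w_i(\nu_f)$. Expand the determinant $S_\mu$, where $\mu_{r+1}>k+r$, along its first $r+1$ rows. This shows that it suffices to prove
\begin{equation}\label{eq:hankel}
   \det\bigl(w_{k+1+c_i+d_j}\bigr)_{0\le i,j\le r}=0
\end{equation}
for all nonnegative integers $c_i$ and $d_j$. We may assume that $\dim V>0$.

Let $B\to V$ be the fiber product of $r+1$ copies of the projectivization of $TV$, with tautological line bundles $\ell_0,\dots,\ell_r$. Put $t_i=w_1(\ell_i)$, and let $e_i$ be the mod $2$ Euler class of $\Hom(\ell_i,f^*TW)$. By the projective bundle formula, integration of $t_i^ce_i$ along the $i$-th projective fiber gives $w_{k+1+c}$. Hence the left side of (\ref{eq:hankel}) is the integral along the fibers of $B\to V$ of the class
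\[
    e_0\cdots e_r\cdot t_0^{c_0}\cdots t_r^{c_r}\cdot\det\bigl(t_i^{d_j}\bigr).
\]
The last factor is divisible by $\prod_{i<j}(t_i+t_j)$.

Choose a Riemannian metric on $V$. The class $\prod_{i<j}(t_i+t_j)$ is dual to the submanifold $B'\subset B$ where the lines $\ell_i$ are pairwise orthogonal. Over $B'$ their sum is an $(r+1)$-plane in $TV$. So $df$ gives a nowhere vanishing section of $\Hom(\ell_0\oplus\dots\oplus\ell_r,f^*TW)$ over $B'$. Thus $e_0\cdots e_r$ restricts to zero on $B'$, and (\ref{eq:hankel}) follows.
\end{proof}

Next we describe the quotients of the filtration. Let $\alpha_1,\dots,\alpha_a,\beta_1,\dots,\beta_s$ be variables of degree $1$. Let $P_s$ be the ring of polynomials that are symmetric in the $\alpha_i$ and, separately, in the $\beta_j$. Consider its ideal
\[
    T_s=\prod_i\alpha_i\cdot\prod_{i,j}(\alpha_i+\beta_j)\cdot P_s .
\]

\begin{lemma}\label{l:layers}
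For every $s\ge0$ the subspace $I_sU$ is an $\A$-submodule of $\Lambda U$. Up to a shift of degree, the $\A$-module $I_{s-1}U/I_sU$ is isomorphic to $T_s$.
\end{lemma}

\begin{proof}
Let $\sigma_s\colon\Lambda\to P_s$ be the homomorphism of $\A$-algebras that takes the total Stiefel--Whitney class to $\prod_i(1+\alpha_i)/\prod_j(1+\beta_j)$. The polynomials $\sigma_s(S_\mu)$ are the mod $2$ reductions of the hook Schur functions. We use two of their properties (see~\cite{BR} or~\cite[I.3, Example 23]{Ma}). First, $\sigma_s(S_\mu)=0$ if $\mu_{s+1}>a$. Second, if $\mu_s\ge a\ge\mu_{s+1}$, with $\mu_0=\infty$, then
\[
   \sigma_s(S_\mu)=\prod_{i,j}(\alpha_i+\beta_j)\cdot \mathsf{s}_{\mu^+}(\beta)\,\mathsf{s}_{\mu^-}(\alpha).
\]
Here $\mathsf{s}$ denotes the ordinary Schur polynomial, $\mu^+=(\mu_1-a,\dots,\mu_s-a)$, and $\mu^-$ is the conjugate of $(\mu_{s+1},\mu_{s+2},\dots)$.

When $\mu_s>a\ge\mu_{s+1}$, the partition $\mu^+$ ranges over all partitions with exactly $s$ parts, and $\mu^-$ ranges over all partitions with at most $a$ parts. Hence $\sigma_s$ maps $I_{s-1}/I_s$ isomorphically onto
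\[
    \prod_j\beta_j\cdot\prod_{i,j}(\alpha_i+\beta_j)\cdot P_s .
\]
Since $\sigma_{s-1}$ is obtained from $\sigma_s$ by setting $\beta_s=0$, induction on $s$ gives $\ker\sigma_s=I_s$.

Finally, the map $cU\mapsto\sigma_s(c)\prod_i\alpha_i/\prod_j\beta_j$ from $\Lambda U$ to Laurent polynomials is $\A$-linear. Its kernel is $I_sU$, and it takes $I_{s-1}U$ onto $T_s$.
\end{proof}

\section{Dickson relations}\label{s:dickson}

For a finite sequence $R=(R_1,R_2,\dots)$ of nonnegative integers, let $\Sq(R)$ be the corresponding element of the Milnor basis~\cite{Mi}, and put $|R|=\sum R_l$. Let $\Delta_l$ be the sequence whose only nonzero entry is $R_l=1$, so that $Q_{l-1}=\Sq(\Delta_l)$. The operations $Q_i$ commute with each other and act as derivations.

On a polynomial $p$ in classes $z_1,\dots,z_D$ of degree $1$, the Milnor basis acts by the formula
\begin{equation}\label{eq:milnor}
   \sum_R\xi^R\,\Sq(R)p=p\bigl(\psi_\xi(z_1),\dots,\psi_\xi(z_D)\bigr),\qquad
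   \psi_\xi(z)=z+\sum_{l\ge1}\xi_lz^{2^l}.
\end{equation}

Fix an integer $t>D$. The product of the factors $z+v$ over all linear forms $v$ in $z_1,\dots,z_D$ is an additive polynomial in $z$. We may therefore write
\begin{equation}\label{eq:dickson}
    \prod_v(z+v)^{2^{t-D}}=\sum_{l=1}^td_lz^{2^l}.
\end{equation}
Here $d_t=1$. Each $d_l$ is the square of a $GL_D(\F)$-invariant polynomial and is homogeneous of degree $2^t-2^l$. The polynomial (\ref{eq:dickson}) vanishes at $z=z_1,\dots,z_D$. For $R=(R_1,\dots,R_t)$ we put $d^R=\prod_l d_l^{R_l}$.

\begin{lemma}\label{l:dickson}
For every $p\in\F[z_1,\dots,z_D]$ and every $N\ge1$,
\[
    \sum_{|R|=N}\Sq(R)\bigl(d^Rp\bigr)=0,
\]
where $R$ ranges over sequences $(R_1,\dots,R_t)$.
\end{lemma}

\begin{proof}
We use the Lagrange--Good inversion formula~\cite{Go}, \cite{Ge}, which is valid over any commutative ring. Let $F,g_1,\dots,g_t$ be polynomials in $\xi=(\xi_1,\dots,\xi_t)$. Let $\eta$ be the unique vector of power series in a variable $\zeta$ such that $\eta_l=\zeta g_l(\eta)$ for all $l$. Then
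\[
   \sum_R\zeta^{|R|}\,[\xi^R]\bigl(Fg^R\bigr)=
   \frac{F(\eta)}{\det\bigl(\delta_{lm}-\zeta\,\partial g_l/\partial\xi_m\bigr)(\eta)},
\]
where $[\xi^R]$ denotes the coefficient of $\xi^R$.

Take the coefficient ring $\F[z_1,\dots,z_D]$. Let $F$ and $g_l$ be obtained from $p$ and $d_l$ by the substitution $z_i\mapsto\psi_\xi(z_i)$. By (\ref{eq:milnor}), the coefficient $[\xi^R](Fg^R)$ equals $\Sq(R)(d^Rp)$.

For $\xi=(\zeta d_1,\dots,\zeta d_t)$ we have $\psi_\xi(z_i)=z_i$ for every $i$, because (\ref{eq:dickson}) vanishes at $z_i$. Hence $\eta=(\zeta d_1,\dots,\zeta d_t)$ and $F(\eta)=p$. Each $g_l$ is a square, so the determinant equals $1$. The right side is therefore $p$, which does not depend on $\zeta$.
\end{proof}

We will apply the lemma to the $a+s$ variables $\alpha_i,\beta_j$. The coefficients $d_l$ then belong to $P_s$. So if $p$ lies in the ideal $T_s$, then so do all the products $d^Rp$, and the identity is a relation in the $\A$-module $T_s$.

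\section{Proof of the lower bounds}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:obst}]
Let $0\le s\le r$ and $i\ge j$. The ideal $T_s$ involves at most $a+r=j$ variables. Lemma~\ref{l:dickson} with $t=i+1$ and $N=1$ gives
\[
    Q_ip=\sum_{l<i}Q_l(d_{l+1}p),\qquad p\in T_s .
\]
By induction on $i$ we get $Q_iT_s\subset\sum_{l<j}Q_lT_s$.

Put $J=\sum_{l<j}Q_l(\Lambda U)$. By Lemma~\ref{l:layers}, the operation $Q_i$ maps $I_{s-1}U$ into $I_sU+J$. It also preserves $J$, since it commutes with every $Q_l$. Applying $r+1$ such operations in turn, we obtain
\[
    Q_{i_0}\cdots Q_{i_r}U\in I_rU+J .
\]
Now apply $\varphi_f$, where $f$ represents $x$ and has corank at most $r$, and use Lemma~\ref{l:vanish}.
\end{proof}

To apply these relations we need manifolds whose cohomology is sparse modulo products. Let $F_\kappa\subset\F[\tau_1,\dots,\tau_\kappa]$, with $\deg\tau_i=1$, be the span of the monomials in which every exponent is a power of $2$. By (\ref{eq:milnor}) it is an $\A$-submodule.

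\begin{lemma}\label{l:test}
Let $1\le\kappa<k\le b$ and $n\ge 2b+2$. Then there are an $n$-manifold $W$, a class $x\in H^k(W)$, and linear maps
\[
    \pi\colon H^i(W)\longrightarrow (F_\kappa)^{\,i-k+\kappa},\qquad 0<i\le b,
\]
that commute with Steenrod operations in this range of degrees and satisfy $\pi(x)=\tau_1\cdots\tau_\kappa$.
\end{lemma}

\begin{proof}
Let $K=K(\Z/2,k)$, with fundamental class $\iota$. Embed a finite simplicial model of the $(b+1)$-skeleton of $K$ in $\R^{n+1}$, and let $W$ be the boundary of a smooth regular neighborhood. The neighborhood is obtained from a collar of $W$ by attaching handles of index at least $n-b\ge b+2$. Hence $H^i(K)\to H^i(W)$ is an isomorphism for $i\le b$. Let $x$ be the image of $\iota$.

Define $\pi$ by means of the map $\Sigma^{k-\kappa}(\RP^\infty)^{\wedge\kappa}\to K$ that classifies the suspension of $\tau_1\cdots\tau_\kappa$. Since $k>\kappa$, its source is a suspension, so $\pi$ kills all products of classes of positive degree. By Serre's theorem~\cite{Se}, the algebra $H^*(K)$ is generated by $\A\iota$. Hence the image of $\pi$ lies in $\A(\tau_1\cdots\tau_\kappa)\subset F_\kappa$.
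\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(a)]
Put $j=k+2r$, $\kappa=r+1$ and $b=2^{k+3r+2}-1$. Take $W$, $x$ and $\pi$ from Lemma~\ref{l:test}. The class $Q_jQ_{j+1}\cdots Q_{j+r}x$ has degree
\[
    k+2^{j+r+2}-2^{j+1}-(r+1)\le b .
\]
Its image under $\pi$ contains the monomial $\tau_1^{2^{j+1}}\tau_2^{2^{j+2}}\cdots\tau_{r+1}^{2^{j+r+1}}$.

On the other hand, $Q_l\tau_i=\tau_i^{2^{l+1}}$, and $Q_l$ kills squares. So every monomial of an element of $Q_lF_\kappa$ has some exponent equal to $2^{l+1}$. For $l<j$ the monomial above has no such exponent. Thus $x$ violates the conclusion of Theorem~\ref{t:obst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(b)]
Put $t=k+2r+1$, $\kappa=1$ and $b=2^{(r+1)t}+k-1$. Then $2b+2\le 2^{(r+1)t+2}\le n$. Take $W$, $x$ and $\pi$ from Lemma~\ref{l:test}, and suppose that $x$ is represented by a map $f$ of corank at most $r$.

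Regrade $\Lambda U$ and its subquotients so that $U$ has degree $1$. Then
\[
    \varphi=\pi\circ\varphi_f\colon\Lambda U\longrightarrow F_1
\]
is defined, preserves degrees and is $\A$-linear in degrees up to $2^{(r+1)t}$. It satisfies $\varphi(U)=\tau$, where $\tau=\tau_1$.

We prove by descending induction on $s=r,r-1,\dots,-1$ that $\varphi$ vanishes on $I_sU$ in degrees up to $2^{(s+1)t}$. For $s=r$ this is Lemma~\ref{l:vanish}. Suppose that it holds for some $s\ge0$. By Lemma~\ref{l:layers}, the map $\varphi$ then induces a map $T_s\to F_1$ that is defined and $\A$-linear in degrees up to $2^{(s+1)t}$.

Let $p\in T_s$ have degree $N\le 2^{st}$. We have to show that $\varphi(p)=0$. This is automatic unless $N$ is a power of $2$, so assume that it is one. Since $t>a+s$, Lemma~\ref{l:dickson} applies. Its terms have degree $2^tN\le2^{(s+1)t}$, and so
\begin{equation}\label{eq:final}
    \sum_{|R|=N}\Sq(R)\,\varphi\bigl(d^Rp\bigr)=0 .
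\end{equation}
If $N'$ is a power of $2$, then (\ref{eq:milnor}) gives
\[
    \sum_R\xi^R\,\Sq(R)\tau^{N'}=\tau^{N'}+\sum_{l\ge1}\xi_l^{N'}\tau^{2^lN'} .
\]
Hence an operation $\Sq(R)$ with $|R|=N$ kills $F_1$ in every degree other than $N$. The element $d^Rp$ has degree greater than $N$ unless $R=N\Delta_t$. So (\ref{eq:final}) reduces to $\Sq(N\Delta_t)\varphi(p)=0$. Since $\Sq(N\Delta_t)\tau^N=\tau^{2^tN}\neq0$, we conclude that $\varphi(p)=0$. This completes the induction.

For $s=-1$ the statement says that $\varphi(U)=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Classes of codimension $0$ are represented by embeddings. For all other classes $m+1\le n$, so Theorem~\ref{t:upper} gives $\rho(n)\le\lfloor\log_2n\rfloor$.

Theorem~\ref{t:lower}(a) with $k=r+2$ shows that $\rho(n)\ge r+1$ whenever $r\ge 0$ and $n\ge2^{4r+5}$. This is the stated lower bound for $\rho(n)$.

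Finally, for $k\ge2$ we have $(r+1)(k+2r+1)+2\le2(r+k)^2$. By Theorem~\ref{t:lower}(b), we get $\rho(n,k)\ge r+1$ for every integer $r\ge0$ with $r\le\sqrt{\frac12\log_2n}-k$. The last inequality of the theorem follows.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Maps with prescribed singularities}
The corank of a germ depends only on its $1$-jet, and it does not change when the germ is multiplied by an identity map. So Theorem~\ref{t:lower} applies to any of the usual notions of singularity type.

\begin{corollary}
Let $k\ge2$, and let $\mathcal J$ be a set of local singularity types of codimension $k$ maps whose coranks are bounded. Then in every sufficiently high dimension some manifold carries a class of codimension $k$ that is not represented by any map with singularities only in $\mathcal J$.
\end{corollary}

The corollary covers every finite set $\mathcal J$, with no restriction on multiple points. It also covers infinite sets, such as the set of all Morin singularities, or the set of all Thom--Boardman types that precede a given one. In particular it implies the theorem of Grant and Sz\H{u}cs on multisingularities, and it shows that the complexity they found cannot be confined to self-intersections. For example, by Theorem~\ref{t:lower}(a), some class of codimension $3$ in a manifold of dimension $512$ is not represented by any map of corank at most $1$.

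\subsection{Tangent bundles of representing manifolds}
Theorem~\ref{t:steinberg} also has a homological form, which involves no ambient manifold.

\begin{corollary}
For every space $X$, every class in $H_m(X)$ is the image of the fundamental class of an $m$-manifold whose tangent bundle is stably isomorphic to a sum of $\lfloor\log_2(m+1)\rfloor$ line bundles.
\end{corollary}

\begin{proof}
We may assume that $m\ge1$. Put $r=\lfloor\log_2(m+1)\rfloor$. Then $\pi_m(C_r\wedge X_+)=0$, so the class lifts to $\pi_m(Y_r\wedge X_+)_{(2)}$. After multiplication by an odd integer, it lifts to $\pi_m(Y_r\wedge X_+)$. The Pontrjagin--Thom construction gives the required manifold.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} J.~F.~Adams, C.~W.~Wilkerson, Finite $H$-spaces and algebras over the Steenrod algebra, Ann. of Math., 111 (1980), 95--143.
\bibitem{An} Y.~Ando, Cobordisms of maps with singularities of a given class, Algebr. Geom. Topol., 8 (2008), 1989--2029.
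\bibitem{BR} A.~Berele, A.~Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math., 64 (1987), 118--175.
\bibitem{FR} L.~M.~Feh\'er, R.~Rim\'anyi, Calculation of Thom polynomials and other cohomological obstructions for group actions, Contemp. Math., 354 (2004), 69--93.
\bibitem{Fe} S.~D.~Feit, $k$-mersions of manifolds, Acta Math., 122 (1969), 173--195.
\bibitem{Ge} I.~M.~Gessel, A combinatorial proof of the multivariable Lagrange inversion formula, J. Combin. Theory Ser. A, 45 (1987), 178--195.
\bibitem{Go} I.~J.~Good, Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, Proc. Cambridge Philos. Soc., 56 (1960), 367--380.
\bibitem{GS1} M.~Grant, A.~Sz\H{u}cs, On realizing homology classes by maps of restricted complexity, Bull. London Math. Soc., 45 (2013), 329--340.
\bibitem{GS2} M.~Grant, A.~Sz\H{u}cs, Homologies are infinitely complex, Topol. Methods Nonlinear Anal., 45 (2015), 55--61.
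\bibitem{KZ} T.~Kashiwabara, H.~Zare, Splitting Madsen--Tillmann spectra II. The Steinberg idempotents and Whitehead conjecture, arXiv preprint.
\bibitem{KM} N.~J.~Kuhn, S.~A.~Mitchell, The multiplicity of the Steinberg representation of $GL_n\mathbb{F}_q$ in the symmetric algebra, Proc. Amer. Math. Soc., 96 (1986), 1--6.
\bibitem{LS} R.~Lee, R.~H.~Szczarba, On the homology and cohomology of congruence subgroups, Invent. Math., 33 (1976), 15--53.
\bibitem{Ma} I.~G.~Macdonald, Symmetric functions and Hall polynomials, second edition, Oxford Univ. Press, 1995.
\bibitem{Mi} J.~Milnor, The Steenrod algebra and its dual, Ann. of Math., 67 (1958), 150--171.
\bibitem{MP} S.~A.~Mitchell, S.~B.~Priddy, Stable splittings derived from the Steinberg module, Topology, 22 (1983), 285--298.
\bibitem{Pr} P.~Pragacz, Enumerative geometry of degeneracy loci, Ann. Sci. \'Ecole Norm. Sup., 21 (1988), 413--454.
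\bibitem{RS} R.~Rim\'anyi, A.~Sz\H{u}cs, Pontrjagin--Thom type construction for maps with singularities, Topology, 37 (1998), 1177--1191.
\bibitem{Sa} R.~Sadykov, Bordism groups of solutions to differential relations, Algebr. Geom. Topol., 9 (2009); arXiv:math/0608460.
\bibitem{Se} J.-P.~Serre, Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane, Comment. Math. Helv., 27 (1953), 198--232.
\bibitem{Sz} A.~Sz\H{u}cs, Cobordism of singular maps, Geom. Topol., 12 (2008), 2379--2452.
\bibitem{Ta} S.~Takayasu, On stable summands of Thom spectra of $B(\Z/2)^n$ associated to Steinberg modules, J. Math. Kyoto Univ., 39 (1999), 377--398.
\bibitem{Th} R.~Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables, Comment. Math. Helv., 28 (1954), 17--86.
\end{thebibliography}

\end{document}
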